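\documentclass{amsart}

\usepackage{amssymb, hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hg}{\mathbf{H}}
\newcommand{\Pg}{\mathbf{P}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\rational}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Qrank}{\mathop{\mbox{\upshape$\rational$-rank}}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\diag}{diag}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ack}[equation]{Acknowledgments}

\begin{document}

\title[Divergent torus orbits and $\mathbb{Q}$-rank]
 {Divergent torus orbits and $\mathbb{Q}$-rank: \\ a proof by convexity}
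\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be an arithmetic subgroup of a semisimple $\mathbb{Q}$-group
$\mathbf{G}$. We give a short proof that a divergent orbit of an
$\mathbb{R}$-split torus in $\Gamma\backslash\mathbf{G}_{\mathbb{R}}$ has
dimension at most the $\mathbb{Q}$-rank of~$\mathbf{G}$. This was shown by
P.~Chatterjee and D.~W.~Morris in $\mathbb{Q}$-rank at most two, and by
B.~Weiss in general, using topological theorems about open covers of spheres.
The present proof works in every $\mathbb{Q}$-rank and needs no such theorem.
It examines a single point: the farthest return of the orbit to a suitable
compact set.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be an arithmetic subgroup of a semisimple $\rational$-group~$\G$,
and let $T$ be a closed subgroup of~$\G_\real$. An orbit $\Gamma x_0T$ is
called \emph{divergent} when $t\mapsto\Gamma x_0t$ is a proper map from $T$ to
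$\Gamma\backslash\G_\real$. A question of G.~Tomanov and B.~Weiss
\cite[p.~389]{TW}, later a conjecture of Weiss \cite[Conj.~4.11A]{W1}, concerns
the largest dimension that such an orbit can have when $T$ is $\real$-split.
This note gives a new proof of the answer.

\begin{thm}\label{Main}
Suppose that
\begin{itemize}
\item $\G$ is a semisimple algebraic $\rational$-group,
\item $\Gamma\subset\G_\real$ is a subgroup commensurable with~$\G_\integer$,
\item $T\subset\G_\real$ is a connected Lie subgroup of an $\real$-split torus,
and
\item the orbit $\Gamma x_0T$ is divergent, for some $x_0\in\G_\real$.
\end{itemize}
Then $\dim T\le\Qrank\G$.
\end{thm}

The case $\Qrank\G\le2$ is the main theorem of P.~Chatterjee and D.~W.~Morris
\cite{CM}. They cover a large sphere in~$T$ by pieces of Siegel sets, analyze
the overlaps of these pieces with results of E.~Leuzinger, and apply the
Borsuk--Ulam Theorem. The general case is due to Weiss~\cite{W2}, whose method
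was extended by O.~Solan and N.~Tamam~\cite{ST}. That method also ends with a
topological covering theorem. As presented in \cite[\S3--\S4]{ST}, it builds
the cover from three further results: a compactness criterion in terms of
unipotent radicals, the unipotence of the span of short lattice vectors in the
Lie algebra, and a bound on the number of radicals in a unipotent subspace.

The proof below uses no algebraic topology, none of these three results, and
no information about overlaps of Siegel sets. Apart from basic structure
theory, it quotes only the classical fact that finitely many translates of a
Siegel set cover $\Gamma\backslash\G_\real$. It consists of two short lemmas,
\eqref{Direction} and~\eqref{Tight}. When $\dim T>\Qrank\G$, they show that
every time at which the orbit visits a certain compact set is the midpoint of a
segment of such times. Hence no visit is farthest from the origin.

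\subsection*{Geometric reformulation}
Let $K$ be a maximal compact subgroup of~$\G_\real$. Every flat of the
symmetric space $\G_\real/K$ has the form $x_0TK/K$, where $T$ is a connected
subgroup of an $\real$-split torus. So the theorem has the following
consequence.

\begin{cor}
A flat of $\G_\real/K$ that maps properly into $\Gamma\backslash\G_\real/K$ has
dimension at most $\Qrank\G$.
\end{cor}

\begin{ack}
Several ideas are borrowed. The weights $\epsilon^{k(n-k)}$ on exterior powers,
and the use of their strict log-concavity, come from the height functions of
Eskin--Margulis--Mozes \cite{EMM} and Benoist--Quint~\cite{BQ}.
Lemma~\ref{Tight} is a version of the principle that the corners of the
canonical polygon of a lattice determine a flag~\cite{G}. Deforming a lattice
while watching only its minimal vectors goes back to Korkine--Zolotareff and
Voronoi. Margulis lengthens short vectors by moving along a torus in the
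appendix to~\cite{TW}. The contribution here is to combine these ideas with a
dimension count at a farthest point, in place of a covering theorem.
\end{ack}

\section{Example: the picture in $\rational$-rank one}

This section is only motivation, and is not used later. In $\rational$-rank
one, $\G_\real/K$ contains a $\Gamma$-invariant, locally finite family of open
horoballs with disjoint closures, whose complement is compact modulo~$\Gamma$.
Suppose a $2$-dimensional flat~$F$ maps properly to the quotient. After
shrinking the horoballs, we may assume that they miss the origin of~$F$. The
part~$R$ of~$F$ outside the horoballs is then compact and nonempty.

Let $z$ be a point of~$R$ farthest from the origin. Near~$z$ there is at most
one horoball. It meets $F$ in an open convex set that does not contain~$z$, so
some line of~$F$ through~$z$ misses it. A short segment of this line, centered
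at~$z$, lies in~$R$. One of its ends is farther from the origin than~$z$, which
is absurd.

In $\rational$-rank~$r$, the horoballs overlap. We will choose their sizes so
that those whose boundaries pass through~$z$ impose at most $r$ independent
linear conditions on the direction of the line.

\section{Preliminaries}

\begin{notation}\label{Setup}
In this section and the next,
\begin{itemize}
\item $\G\subset\mathbf{SL}_n$ is a connected semisimple $\rational$-group,
$G=\G_\real$, and $r=\Qrank\G$,
\item $\Pg=\mathbf{U}\mathbf{M}\A$ is a minimal parabolic $\rational$-subgroup,
where $\mathbf{U}$ is its unipotent radical, $\A$ is a maximal
$\rational$-split torus, and $\mathbf{M}$ is the connected
$\rational$-anisotropic part of the centralizer of~$\A$,
\item $\Hg=\mathbf{U}\mathbf{M}$, and
\item $T$ is a connected Lie subgroup of an $\real$-split torus in~$G$.
\end{itemize}
Thus $\Hg$ has codimension~$r$ in~$\Pg$, and has no nontrivial
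$\rational$-characters. The real Lie algebras of $\G$, $\Pg$, $\Hg$, $T$ are
$\Lie g$, $\Lie p$, $\Lie h$, $\Lie t$. The map $\exp\colon\Lie t\to T$ is an
isomorphism of Lie groups.

Matrices act on the right, on the space $\real^n$ of row vectors and on its
exterior powers. The action of~$\Lie g$ on $\Ext^k\real^n$ is the derivative of
the action of~$G$.
\end{notation}

\begin{fact}\label{Iwasawa}
There is an inner product on $\real^n$ for which the elements of~$\Lie t$ are
symmetric, and the space $\Lie k$ of skew-symmetric elements of~$\Lie g$
satisfies $\Lie g=\Lie k+b^{-1}\Lie p\,b$ for every $b\in G$.
\end{fact}

Indeed, by Mostow's theorem (\cite{M}, \cite[\S1]{BH}), nested reductive real
algebraic groups are all closed under transposition for a suitable inner
product. Apply this to $G$ and a split torus containing~$T$. Elements
of~$\Lie t$ are then normal with real eigenvalues, hence symmetric. Also,
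$\Lie k$ is the Lie algebra of a maximal compact subgroup, so the Iwasawa
decomposition shows that $\Lie k$ and any parabolic subalgebra span~$\Lie g$.

We fix this inner product, and give each $\Ext^k\real^n$ the induced one. There
too, $\Lie t$ acts by symmetric operators and $\Lie k$ by skew-symmetric ones.

\begin{lem}\label{Direction}
Assume $\dim T>r$, and let $b\in G$. There is a nonzero $X\in\Lie t$, such that
$$\|ub\exp(sX)\|\ge\|ub\|$$
for all $s\in\real$, all~$k$, and all $\Hg$-fixed vectors $u\in\Ext^k\real^n$.
\end{lem}

\begin{proof}
By Fact~\ref{Iwasawa}, the subspace $\Lie k+b^{-1}\Lie h\,b$ has codimension at
most~$r$ in~$\Lie g$, so it contains a nonzero $X\in\Lie t$. Let $v=ub$, with
$u$ fixed by~$\Hg$. Since $b^{-1}\Lie h\,b$ annihilates~$v$ and $\Lie k$ acts
skew-symmetrically, we have $\langle vX,v\rangle=0$. Write $v=\sum v_\lambda$,
where $v_\lambda X=\lambda v_\lambda$. The summands are orthogonal, so
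\[
\|v\exp(sX)\|^2=\sum e^{2s\lambda}\|v_\lambda\|^2
\ge\sum(1+2s\lambda)\|v_\lambda\|^2
=\|v\|^2+2s\langle vX,v\rangle=\|v\|^2. \qedhere
\]
\end{proof}

\section{Siegel sets and tight vectors}

\begin{notation}\label{Setup2}
After a rational change of basis, we assume that $\A$ is diagonal. Let
\begin{itemize}
\item $\Gamma$ be a subgroup of finite index in~$\G_\integer$,
\item $A$ be the identity component of~$\A_\real$, and
\item $A^+$ be the set of $a\in A$ with $\alpha(a)\ge1$ for every
root~$\alpha$ of~$\A$ in~$\Lie p$.
\end{itemize}
The standard basis vectors of $\Ext^k\real^n$ are denoted~$e_I$, where
$I\subset\{1,\dots,n\}$ and $\#I=k$. For $a=\diag(a_1,\dots,a_n)\in A$, put
$a_I=\prod_{i\in I}a_i$, so $e_Ia=a_Ie_I$.
\end{notation}

\begin{fact}[{\cite[\S12--\S13]{B}}]\label{Siegel}
There are a finite set $Q\subset\G_\rational$ and a compact set $C\subset G$,
such that $G=\Gamma QA^+C$.
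\end{fact}

The usual formulation is $G=\Gamma Q\,\omega A^+a_0K$, where
$\omega\subset\Hg_\real$ is compact, $a_0\in A$, and $K$ is a maximal compact
subgroup. This implies \eqref{Siegel}, because
$\bigcup_{a\in A^+}a^{-1}\omega a$ is precompact.

\begin{notation}\label{Omega}
Let $W_k=\Ext^k\integer^n\smallsetminus\{0\}$, and let $|\cdot|_\infty$ be the
maximum norm in the basis~$\{e_I\}$. Choose the following constants, valid for
all~$k$:
\begin{itemize}
\item an integer $N\ge1$, such that $Nwq^{\pm1}\in W_k$ for all $w\in W_k$ and
$q\in\Gamma Q$ (it exists because $Q$ is finite and $\Gamma$ preserves~$W_k$);
\item $L\ge1$, such that $L^{-1}|v|_\infty\le\|vc\|\le L|v|_\infty$ for all
$v\in\Ext^k\real^n$ and $c\in C$;
\item $B=NL$; and
\item $\epsilon\in(0,B^{-2})$, such that $\epsilon\le\|w\|$ for all $w\in W_k$.
\end{itemize}
Put $\epsilon_k=\epsilon^{k(n-k)}$, and note that
\begin{equation}\label{Concave}
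\epsilon_{k-1}\,\epsilon_{k+1}=\epsilon^{-2}\,\epsilon_k^2 .
\end{equation}
Define
$$\Omega=\{\,g\in G\mid
\text{$\|wg\|\ge\epsilon_k$ for all $0<k<n$ and $w\in W_k$}\,\}.$$
This set is closed and contains the identity. For $0<k<n$, we call $w\in W_k$
\emph{tight} at $g\in\Omega$ if $\|wg\|=\epsilon_k$.
\end{notation}

\begin{lem}\label{Tight}\
\begin{enumerate}
\item The image of~$\Omega$ in $\Gamma\backslash G$ is precompact.
\item For each $g\in\Omega$, there exists $q\in\G_\rational$, such that $\Hg$
fixes $wq$ for every vector~$w$ that is tight at~$g$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g\in\Omega$ as $g=qac$, with $q\in\Gamma Q$, $a\in A^+$, and $c\in C$.
If $\#I=k$ and $0<k<n$, then $Ne_Iq^{-1}\in W_k$, so
$\epsilon_k\le\|Ne_Iac\|\le Ba_I$. Thus
\begin{equation}\label{Lower}
a_I\ge\epsilon_{\#I}/B\qquad\text{for all $I\subset\{1,\dots,n\}$.}
\end{equation}
(If $\#I$ is $0$ or~$n$, then $a_I=1=\epsilon_{\#I}$.)

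(1) By \eqref{Lower}, the entries $a_i$ are at least $\epsilon_1/B$. Their
product is~$1$, so $a$ lies in a compact subset of~$A$ that does not depend
on~$g$.

(2) Let $w\in W_k$ be tight at~$g$, and suppose $e_I$ has a nonzero coefficient
in~$wq$. It suffices to show that $\Hg$ fixes~$e_I$. The coefficient is at
least $1/N$ in absolute value, so $\epsilon_k=\|wqac\|\ge a_I/B$. Together with
\eqref{Lower} and~\eqref{Concave}, this gives, for all $i\in I$ and
$j\notin I$,
\begin{equation}\label{Gap}
\frac{a_j}{a_i}
=\frac{a_{I\smallsetminus\{i\}}\;a_{I\cup\{j\}}}{a_I^2}
\ge\frac{\epsilon_{k-1}\,\epsilon_{k+1}}{B^4\epsilon_k^2}
=\frac1{B^4\epsilon^2}>1 .
\end{equation}
Since $a\in A^+$, the algebra $\Lie p$ is spanned by matrices~$Y$ with
$aYa^{-1}=\lambda Y$ for some $\lambda\ge1$. The $(i,j)$ entry of $aYa^{-1}$ is
$(a_i/a_j)Y_{ij}$, so \eqref{Gap} forces $Y_{ij}=0$ for $i\in I$ and
$j\notin I$. Hence the span of $\{e_i\}_{i\in I}$ is invariant under~$\Lie p$,
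and therefore under the connected group~$\Pg$. So $\Pg$ acts on the rational
vector~$e_I$ by a $\rational$-character, which must be trivial on~$\Hg$.
\end{proof}

\section{Proof of the Main Theorem}\label{MainSect}

Right translation by~$x_0^{-1}$ is a homeomorphism of
$\Gamma\backslash\G_\real$. So, replacing $T$ with $x_0Tx_0^{-1}$, we may take
$x_0=1$. Next, replace $\G$ with its identity component, which contains~$T$ and
has the same $\rational$-rank. Choose a rational basis that diagonalizes~$\A$,
and replace $\Gamma$ with $\Gamma\cap\G_\integer$. The orbit map is still
proper, because the old one factors through it. We are now in the setting of
\eqref{Setup}, \eqref{Setup2}, and~\eqref{Omega}.

Suppose $\dim T>r$. The set of return times
$$R=\{\,Y\in\Lie t\mid\exp Y\in\Omega\,\}$$
is closed and contains~$0$. It is bounded, by Lem.~\ref{Tight}(1) and
divergence. Fix a Euclidean norm $|\cdot|$ on~$\Lie t$, choose $Y_0\in R$ of
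largest norm, and let $g=\exp Y_0$.

Take $q$ from Lem.~\ref{Tight}(2), and take $X\ne0$ from Lem.~\ref{Direction},
with $b=q^{-1}g$. We claim that, for all sufficiently small~$|s|$,
\begin{equation}\label{Stay}
\|wg\exp(sX)\|\ge\epsilon_k\qquad\text{for all $0<k<n$ and $w\in W_k$.}
\end{equation}
The elements $g\exp(sX)$ with $|s|\le1$ form a compact subset of~$G$, and $W_k$
lies in a lattice. So only finitely many vectors~$w$ can violate the inequality
for some $|s|\le1$, and we may treat them one at a time.
\begin{itemize}
\item If $w$ is not tight at~$g$, then the inequality is strict at $s=0$, so it
holds for small~$|s|$.
\item If $w$ is tight at~$g$, then $u=wq$ is fixed by~$\Hg$, and $ub=wg$. So
Lem.~\ref{Direction} gives the inequality for every~$s$.
\end{itemize}
This proves \eqref{Stay}. Hence $Y_0+sX$ and $Y_0-sX$ both belong to~$R$, for
some $s>0$. But
$$|Y_0+sX|^2+|Y_0-sX|^2=2|Y_0|^2+2s^2|X|^2>2|Y_0|^2,$$
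contrary to the choice of~$Y_0$. Therefore $\dim T\le r$. \qed

\begin{rem}
The argument is the same in every $\rational$-rank. The number~$r$ enters only
as the codimension of~$\Lie h$ in~$\Lie p$, in Lem.~\ref{Direction}. By
contrast, the Borsuk--Ulam argument embeds an $(r-1)$-dimensional complex in a
Euclidean space, and for $r\ge3$ it yields only $\dim T\le2r-1$
\cite[\S6]{CM}.
\end{rem}

\end{document}
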